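\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ft}{\widetilde{\mathcal F}}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Err}{\mathcal E_{\mathcal M}}
\newcommand{\Sig}{\Sigma_{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bit}{bit}

\title{Optimal neural network approximation of smooth functions\\ on arbitrary sets}
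\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large a fully connected ReLU network must be to approximate $s$-H\"older functions on a prescribed set $\Mc\subseteq[0,1]^D$. The answer is the sum $\Sig(\rho)$ of the covering numbers of $\Mc$ over all dyadic scales above $\rho$. Whenever $N^2L^2\log N\ge\Sig(\eps^{1/s})$, networks of width $O(N)$, depth $O(L)$ and parameters in $[-1,1]$ attain error $O(\eps+N^{-L})$. Nothing is assumed about $\Mc$, and the constants are polynomial in $D$. For bounded parameters, a matching lower bound holds for every individual set of positive lower Minkowski dimension. On sets with covering numbers $O(\rho^{-d})$ the error is $O((N^2L^2\log N)^{-s/d})$. This improves the bound of Nagler and Langer by the factor $(\log NL)^{s/d}$ at every ratio of width to depth. With unrestricted parameters, the term $N^{-L}$ can be removed for all sets if and only if $s\le2$. As applications, we obtain approximation rates for compositional models and regression rates without logarithmic factors.
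\end{abstract}

\section{Introduction}

High-dimensional data often occupy a small part of the ambient space, and a predictor only has to be accurate on that part. This leads to a basic question about neural networks: given a set $\Mc\subseteq[0,1]^D$, which widths $N$ and depths $L$ are needed to approximate all $s$-H\"older functions on $\Mc$?

For the full cube and bounded parameters the answer is known. Following work on very deep networks \cite{Y18,YZ20,Si23} and on flexible architectures \cite{Lu21,SYZ22,Ya25,OB24}, Nagler \cite{Na26} recently proved that the optimal error has order $(N^2L^2\log N)^{-s/D}$ for every $s>0$. His construction compresses Taylor coefficients by taking finite differences along the rows of a complete grid. A general set has no such rows.

A second line of work treats manifolds and sets of low Minkowski dimension \cite{NI20,KLR23,Ji23}. The strongest result for flexible architectures is due to Nagler and Langer \cite[Theorem 3.1]{NL26}. If $\Mc$ is covered by $O(\eps^{-d/s})$ balls of radius $\eps^{1/s}$ and $N^2L^2\asymp\eps^{-d/s}$, they reach error $O(\eps)$ with width $O(N)$, depth $O(L+L\sqrt{\log L/\log N})$ and parameters of size $N^{O(1)}$. Their constants are exponential in $D$. Compared with a $d$-dimensional cube, the bound loses a logarithm. They attribute this loss to the need to serve all $d$-dimensional sets with a single network class.

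We show that the logarithm is instead caused by looking at $\Mc$ on one scale only. Our contributions are the following.
\begin{itemize}
\item \textbf{Approximation on every set.} Theorem~\ref{thm:main} bounds the required network size by a sum of covering numbers over all scales. It contains the approximation theorems of \cite{NL26} and \cite{Na26} just described. On $d$-dimensional sets it removes the logarithmic loss, with parameters bounded by one and constants polynomial in $D$.
\item \textbf{Optimality set by set.} For each fixed set of positive lower Minkowski dimension, the size is optimal among networks with polynomially bounded parameters (Corollary~\ref{cor:twosided}). If the depth is polynomial in the width, or the width is bounded, it is optimal among all networks.
\item \textbf{Memorization of walks.} Proposition~\ref{prop:walk} shows that a network can store a trajectory generated by finitely many affine maps at a constant number of bits per step, and retrieve a state from its key.
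\item \textbf{Compositional models and regression.} The gain carries over to the compositional models of \cite{NL26}. Least squares attains the rate $n^{-2s/(2s+d)}$ with no logarithmic factor.
\end{itemize}

\section{Preliminaries}

\begin{definition}[Networks]
Let $\sigma(t)=\max\{t,0\}$ act componentwise. The class $\Fc(N,L,B)$ consists of the maps $T_{L'}\circ\sigma\circ\dots\circ\sigma\circ T_0$ with $L'\le L$, where $T_l(x)=W_lx+v_l$, each hidden layer has at most $N$ units, and all entries of $W_l$ and $v_l$ lie in $[-B,B]$. We allow $B=\infty$. Input and output dimensions will be clear from the context.
\end{definition}

\begin{definition}[H\"older ball]
Let $s>0$ and $r=\lceil s\rceil-1$. The class $\Hc_s$ consists of all $f\in C^r([0,1]^D)$ with $|\partial^\alpha f|\le1$ for $|\alpha|\le r$ and $|\partial^\alpha f(x)-\partial^\alpha f(y)|\le\|x-y\|_\infty^{s-r}$ for $|\alpha|=r$.
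\end{definition}

Throughout, $\Mc\subseteq[0,1]^D$ is nonempty, $\|g\|_\Mc=\sup_{x\in\Mc}|g(x)|$, and
\[
\Err(N,L,B)=\sup_{f\in\Hc_s}\ \inf_{\phi\in\Fc(N,L,B)}\|f-\phi\|_\Mc .
\]

\begin{definition}[Multiscale covering number]
Let $\Nc(\rho,\Theta,\|\cdot\|)$ be the least number of closed balls of radius $\rho$ that cover $\Theta$, and put $\Nc(\rho,\Mc)=\Nc(\rho,\Mc,\|\cdot\|_\infty)$. For $0<\rho\le1$, define
\[
\Sig(\rho)=\sum_{j\ge0:\ 2^{-j}\ge\rho}\Nc(2^{-j},\Mc).
\]
\end{definition}

The function $\Sig$ is nonincreasing. Splitting each ball into $2^D$ balls of half the radius gives
\begin{equation}\label{eq:doubling}
\Sig(\rho/2)\le(1+2^D)\,\Sig(\rho).
\end{equation}
The upper and lower Minkowski dimensions of $\Mc$ are the upper and lower limits of $\log\Nc(\rho,\Mc)/\log(1/\rho)$ as $\rho\to0$.

\medskip\noindent\textbf{Notation.} Logarithms are to base $2$, and $N\ge2$ and $L\ge1$ are integers. We often use that $N^2L^2\log N\le N^{5L}$. The constants in $\lesssim$ and $\asymp$ depend only on $s$ and $D$ unless stated otherwise. To track the ambient dimension, we write $a\preceq b$ if $a\le(2D)^Cb$ with $C$ depending only on $s$. A number $a$ is \emph{moderate} if $\log(1+|a|)\preceq L\log N$. We write $\phi\in\Ft$ if $\phi\in\Fc(\lambda N,\lambda L,1)$ for some $\lambda\preceq1$. When these conventions occur in a hypothesis, the exponents $C$ in the conclusion depend on those in the hypothesis.

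\section{Approximation of smooth functions on arbitrary sets}

\subsection{Main result}

\begin{theorem}\label{thm:main}
For every $s>0$ there is an integer $C=C(s)$ such that the following holds with $\lambda=(2D)^C$. Let $\Mc\subseteq[0,1]^D$ be any nonempty set, let $0<\eps\le1$, and suppose that
\begin{equation}\label{eq:budget}
N^2L^2\log N\ \ge\ \Sig(\eps^{1/s}).
\end{equation}
\begin{enumerate}[(i)]
\item It holds that $\Err(\lambda N,\lambda L,1)\le\lambda(\eps+N^{-L})$.
\item If $s\le2$, then also $\Err(\lambda N,\lambda L,\infty)\le\lambda\eps$.
\end{enumerate}
\end{theorem}

The term $N^{-L}$ does not affect polynomial rates, because multiplying $L$ by a constant makes it smaller than any given negative power of $NL$. The main example is a set with
\begin{equation}\label{eq:dim}
\Nc(\rho,\Mc)\le A\rho^{-d}\qquad\text{for all }0<\rho\le1,
\end{equation}
where $A\ge1$ and $d>0$. This condition holds for compact $d$-dimensional Lipschitz manifolds and for Ahlfors $d$-regular fractals. It holds for any set once $d$ exceeds its upper Minkowski dimension.

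\begin{corollary}\label{cor:rate}
Under \eqref{eq:dim}, for all $N\ge2$ and $L\ge1$,
\[
\Err\bigl(\lambda N,\ \lambda\lceil5s/d\rceil L,\ 1\bigr)\le2\lambda\Bigl(\frac{A}{1-2^{-d}}\Bigr)^{s/d}\,(N^2L^2\log N)^{-s/d}.
\]
\end{corollary}

\begin{proof}
Write the right-hand side as $2\lambda\eps$. If $\eps>1$, the zero network suffices. Otherwise, summing a geometric series gives \eqref{eq:budget}. Since $N^{-\lceil5s/d\rceil L}\le\eps$, the claim follows from Theorem~\ref{thm:main}(i) with $\lceil5s/d\rceil L$ in place of $L$.
\end{proof}

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Reference & Setting & Parameters & Error\\
\midrule
Theorem~\ref{thm:main} & any set & $1$ & $\eps+N^{-L}$ under \eqref{eq:budget}\\
Corollary~\ref{cor:rate} & condition \eqref{eq:dim} & $1$ & $(N^2L^2\log N)^{-s/d}$\\
Nagler and Langer \cite{NL26} & \eqref{eq:dim} at one scale & $N^{O(1)}$ & $(N^2L^2\log N/\log(NL))^{-s/d}$\\
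Nagler \cite{Na26} & cube & $1$ & $(N^2L^2\log N)^{-s/D}$\\
Yang \cite{Ya25} & cube & not tracked & $(N^2L^2)^{-s/D}$\\
Shen, Yang and Zhang \cite{SYZ22} & cube, $s\le1$ & not tracked & $(N^2L^2\log N)^{-s/D}$\\
\bottomrule
\end{tabular}
\caption{Uniform errors on $\Hc_s$, all expressed for width $O(N)$ and depth $O(L)$.}
\label{tab}
\end{table}

Table~\ref{tab} places these bounds among earlier ones. Taking $\Mc=[0,1]^D$, $A=1$ and $d=D$ recovers the theorem of \cite{Na26}, including its polynomial constants. Under the single-scale hypothesis of \cite{NL26}, we can bound every term of $\Sig$ by the last one and obtain
\[
\Sig(\eps^{1/s})=O\bigl(N^2L^2\log(NL)\bigr)=O\Bigl(N^2\bigl(L+L\sqrt{\log L/\log N}\bigr)^2\log N\Bigr).
\]
Thus Theorem~\ref{thm:main} also recovers their result, now with parameters bounded by one. Under \eqref{eq:dim}, the error $(NL)^{-2s/d}$ is already attained with width $O(N/\sqrt{\log N})$ and depth $O(L)$, so both dimensions of their network shrink.

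Only scales above $\eps^{1/s}$ enter \eqref{eq:budget}. The improved rate therefore persists on an $\eps^{1/s}$-neighbourhood of a set satisfying \eqref{eq:dim}.

\subsection{Optimality}

The quantity $\Sig$ is the metric entropy of the approximation problem, and it bounds the network size from below.

\begin{proposition}\label{prop:lower}
There is $c=c(s,D)>0$ such that the following holds for every $\Mc$ and $0<\eps\le c$.
\begin{enumerate}[(i)]
\item $\log\Nc(\eps,\Hc_s,\|\cdot\|_\Mc)\asymp\Sig(\eps^{1/s})$.
\item If $\Err(N,L,B)\le\eps$ for some $B\in[1,\infty]$, then
\[
\Sig(\eps^{1/s})\lesssim N^2L^2\min\{\log(NB),\ \log(NL),\ N\}+N^2L\log(1/\eps).
\]
\end{enumerate}
\end{proposition}

Part (i) is an estimate in the tradition of Kolmogorov and Tikhomirov \cite{KT59}, included to explain the role of $\Sig$. Part (ii) and Theorem~\ref{thm:main} together characterize the architectures that reach a given accuracy.

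\begin{corollary}\label{cor:twosided}
Let $\Mc$ have positive lower Minkowski dimension, and let $b\ge0$. There is $C=C(s,D,\Mc,b)$ such that, for all $N,L\ge C$, $0<\eps\le1/C$ and $B\in[1,\infty]$ with $\min\{B,L,2^N\}\le N^b$,
\[
N^2L^2\log N\ge C\,\Sig(\eps^{1/s})
\ \Longrightarrow\ \Err(N,L,B)\le\eps
\ \Longrightarrow\ N^2L^2\log N\ge C^{-1}\Sig(\eps^{1/s}).
\]
\end{corollary}

In particular, Corollary~\ref{cor:rate} is sharp for every set with $\Nc(\rho,\Mc)\asymp\rho^{-d}$.

We can now see where the logarithm in \cite{NL26} comes from. Let $d<D$ and let $\Mc$ be a regular grid of about $\rho^{-d}$ points in $[0,1]^D$. Its covering number is of order $\rho^{-d}$ at all scales between $\rho$ and $\rho^{d/D}$, so $\Sig(\rho)$ is of order $\rho^{-d}\log(1/\rho)$. The logarithm is therefore needed under a single-scale hypothesis. But these grids change with the target accuracy and do not satisfy \eqref{eq:dim} with a common $A$. For fixed $A$, one network class serves all sets at no extra cost.

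For very thin sets, the term $N^{-L}$ can dominate $\eps$. Theorem~\ref{thm:main}(ii) removes it for $s\le2$, and this range is the largest possible.

\begin{proposition}\label{prop:fail}
For every $s>2$ and $D\ge1$, the conclusion of Theorem~\ref{thm:main}(ii) is false, whatever the constant $\lambda$.
\end{proposition}

\begin{proof}
Take $N=2$, $\rho=2^{-L^2}$, $\eps=\rho^s$ and $\Mc=[0,\rho]\times\{0\}^{D-1}$. Then $\Sig(\rho)=L^2+1$, so \eqref{eq:budget} holds. A network in $\Fc(2\lambda,\lambda L,\infty)$ has at most $(2\lambda+1)^{\lambda L}$ affine pieces on a line. On an interval of length $\ell$, the function $x_1^2/2\in\Hc_s$ has distance $\ell^2/16$ from the affine functions. Hence
\[
\Err(2\lambda,\lambda L,\infty)/\eps\ge2^{(s-2)L^2}(2\lambda+1)^{-2\lambda L}/16\longrightarrow\infty\qquad(L\to\infty).\qedhere
\]
\end{proof}

\subsection{Outline and main tools for the proof of Theorem~\ref{thm:main}}

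As usual, the network locates the small cube containing its input, retrieves a Taylor polynomial, and evaluates it. The difficulty is the retrieval. A network with bounded parameters holds about $N^2L^2\log N$ bits. Under \eqref{eq:dim}, this leaves only $O(1)$ bits for each occupied cube, although both its address and its polynomial take about $\log(1/\eps)$ bits to write down. The memorization results of \cite{VYS22,NL26,YY26} pay this logarithm for each point.

We store neither addresses nor polynomials cube by cube. The dyadic cubes that meet $\Mc$ form a tree with about $\Sig(\eps^{1/s})$ nodes. We walk through this tree depth first, keeping the address of the current cube and a rounded Taylor polynomial in that cube's coordinates. Each step changes this state by one of finitely many affine maps. A single word of length about $\Sig(\eps^{1/s})$ therefore describes both the set and the function. The following result turns this word into a network.

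\begin{proposition}[Memorization of walks]\label{prop:walk}
Let $m,q\preceq1$. Consider $m$ affine maps of $\R\times\R^q$ of the form $(\kappa,p)\mapsto(a\kappa+b,\ Mp+v)$, all of whose coefficients are bounded in magnitude by $2^\mu$ with $\mu\preceq1$. Let
\[
(\kappa_t,p_t)\in\Z\times\R^q,\qquad t=0,\dots,T,\qquad T\preceq N^2L^2\log N,
\]
be states with moderate entries, each obtained from its predecessor by one of the maps. Suppose that the odd numbers among $\kappa_1,\dots,\kappa_T$ form a strictly increasing sequence. Then there is $\phi\in\Ft$ with $\phi(\kappa_t)=p_t$ for every $t\ge1$ for which $\kappa_t$ is odd.
\end{proposition}

The network keeps one checkpoint for roughly every $L\log N$ steps. It finds the last checkpoint before the requested key and replays the walk from there, at about $\log N$ steps per layer.

\medskip\noindent\textit{Relation to previous proofs.} Several ingredients are known. Bit extraction is from \cite{BMM98,BHLM19}. Checkpoints with bounded corrections were used on full grids in \cite{Y18,YZ20,Na26}, and multiscale corrections in \cite{Si23,Ya25}. Selecting a block and searching it for a matching key follows \cite{VYS22,NL26}. Coding a tree with $O(1)$ bits per node is classical \cite{Ja89,CDDD01}, and tree walks also serve to code sparse coefficients in the recent preprint \cite{Rec26}. Cube boundaries are handled by the median method of \cite{Lu21}, with $O(D)$ copies as in \cite{Si23,Na26}. Random shifts of the grid, familiar from geometric algorithms \cite{Ar98}, avoid a factor $2^D$. The new step is to let one walk carry both the geometry and the coefficients, and to search it within the optimal width and depth.

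\section{Compositional models with low intrinsic dimension}

We use the model of \cite{NL26}, with its dimension condition in the quantitative form \eqref{eq:dim}.

\begin{definition}\label{def:comp}
A \emph{compositional model} on $\Mc$ is a function $f=g_\ell\circ\dots\circ g_1$ with $g_i\colon[0,1]^{D_{i-1}}\to[0,1]^{D_i}$, $D_0=D$ and $D_\ell=1$, subject to the following conditions. Each component $g_{ij}$ depends only on a set $S_{ij}$ of coordinates, and $g_{ij}/A\in\Hc_{s_{ij}}$ with $s_{ij}\ge1$. The projection $\Mc_{ij}$ of $g_{i-1}\circ\dots\circ g_1(\Mc)$ onto the coordinates $S_{ij}$ satisfies \eqref{eq:dim} with exponent $d_{ij}$. We write $(d^*,s^*)$ for a pair that maximizes $d_{ij}/s_{ij}$.
\end{definition}

\begin{theorem}\label{thm:comp}
For every compositional model $f$ and all $N\ge2$, $L\ge1$, there is $\phi\in\Fc(CN,CL,1)$ with
\[
\|f-\phi\|_\Mc\le C(N^2L^2\log N)^{-s^*/d^*}.
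\]
The constant $C$ depends only on $A$, $\ell$ and the numbers $D_i,d_{ij},s_{ij}$.
\end{theorem}

\begin{proof}
We propagate errors as in \cite{NL26}. Put $\eps=(N^2L^2\log N)^{-s^*/d^*}$. Suppose that $g_{i-1}\circ\dots\circ g_1$ has been approximated on $\Mc$ within $O(\eps)$ by a network with values in the unit cube. The inputs that this network supplies to $g_{ij}$ form a set $\Mc'$ within distance $O(\eps)$ of $\Mc_{ij}$. Hence $\Nc(\rho,\Mc')=O(\rho^{-d_{ij}})$ for $\rho\ge\eps$. As $\eps^{1/s_{ij}}\ge\eps$, we get
\[
\Sigma_{\Mc'}(\eps^{1/s_{ij}})=O(\eps^{-d_{ij}/s_{ij}})=O(N^2L^2\log N).
\]
Theorem~\ref{thm:main}(i), with $L$ multiplied by a constant, approximates $g_{ij}$ on $\Mc'$ within $O(\eps)$. Clip the result to $[0,1]$. Since $g_{ij}$ is Lipschitz, the error after level $i$ is again $O(\eps)$. The claim follows by induction on $i$.
\end{proof}

\section{Application to nonparametric regression}

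Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent and identically distributed, with $Y_i=f_0(X_i)+\zeta_i$. The noise $\zeta_i$ is standard normal and independent of $X_i$. The law $P$ of $X_i$ is any distribution concentrated on $\Mc$.

\begin{theorem}\label{thm:stat}
Let $\Mc$ satisfy \eqref{eq:dim} and let $f_0\in\Hc_s$. Choose any $N\ge2$ and $L\ge1$ with $N^2L^2\log N$ of order $n^{d/(2s+d)}$. Let $\Fc_n$ be the network class of Corollary~\ref{cor:rate}, with outputs clipped to $[-1,1]$. Then every least squares estimator $\hat f$ over $\Fc_n$ satisfies
\[
\mathbb E\|\hat f-f_0\|_{L^2(P)}^2=O\bigl(n^{-2s/(2s+d)}\bigr),
\]
uniformly in $f_0$ and $P$. The same holds for compositional models, with $(d^*,s^*)$ in place of $(d,s)$ and the class of Theorem~\ref{thm:comp}.
\end{theorem}

\begin{proof}
The squared approximation error has the stated order by Corollary~\ref{cor:rate} or Theorem~\ref{thm:comp}. Since $N^2L^2\log N\le N^{5L}$, we have $\log n=O(L\log N)$. Lemma~\ref{lem:cover} then gives $\log\Nc(1/n,\Fc_n,\|\cdot\|_\infty)=O(N^2L^2\log N)$. Now apply Lemma~\ref{lem:oracle} with $\eta=1/n$.
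\end{proof}

This removes the factor $(\log n)^{2s/(2s+d)}$ from the rate in \cite{NL26}. For integer $d$, no estimator has a better rate even when $P$ is uniform on a known $d$-dimensional face of the cube \cite{St82}.

\section{Discussion}

On every set of positive lower dimension, networks with bounded parameters need a capacity $N^2L^2\log N$ of the same order as the metric entropy of the H\"older ball on that set. An irregular or disconnected domain causes no further cost, because describing the domain takes no more bits than describing a function on it.

Two questions remain. First, our bounds do not match when the width grows and both the depth and the parameter bound are superpolynomial in the width. This reflects the gap in the VC-dimension bounds of \cite{BHLM19}, and the question is open even for the cube \cite{Na26}. Second, for sets of lower dimension zero, we do not determine the optimal size at accuracies far below $N^{-L}$. Proposition~\ref{prop:fail} shows that metric entropy alone does not govern that range.

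\appendix

\section{Proofs of the main results}

We use three devices throughout.

\medskip\noindent\textit{Composition and parallelization.} The identity $t=\sigma(t)-\sigma(-t)$ carries a value through a layer. It allows us to align depths, and to compose networks without multiplying their matrices. Consequently, composing or parallelizing $\preceq1$ members of $\Ft$, each with $\preceq1$ inputs and outputs, gives a member of $\Ft$. By Lemma~\ref{lem:unit}, $\Ft$ contains all affine maps of such dimensions with moderate coefficients.

\medskip\noindent\textit{Gates.} Put $G(v,u)=\sigma(v-u)-\sigma(-v-u)$, applied componentwise in the vector $v$. Then $G(v,0)=v$, and $G(v,u)=0$ if $u\ge\|v\|_\infty$.

\medskip\noindent\textit{Sawtooth functions and digits.} Put $\tau_a(t)=\dist(t,a\Z)$ and $\delta=1/(2D+1)$. A number is \emph{regular} if its fractional part is less than $1-\delta$, and a vector is regular if all its coordinates are. For $t\ge0$, write $\lfloor t\rfloor=\sum_{j\ge0}2^j\bit_j(t)$ with $\bit_j(t)\in\{0,1\}$.

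\subsection{Proof of Theorem~\ref{thm:main}}

We first deduce from Proposition~\ref{prop:walk} a statement about trees of polynomials. A dyadic cube is a set $Q=z_Q+h_Q[0,1)^D$, where $h_Q$ is a power of two and $z_Q\in h_Q\Z^D$. For a nonempty set $Y\subseteq[0,2^k)^D$, the \emph{tree of $Y$} consists of the dyadic cubes of sides $1,2,\dots,2^k$ that meet $Y$. Its root is $[0,2^k)^D$ and its leaves are unit cubes. The parent of $Q$ is denoted by $Q^+$. Any polynomial attached to the parent of the root is understood to be zero.

Polynomials of degree at most $r$ are identified with their coefficient vectors in $\R^q$, where $q=\binom{D+r}{r}\preceq1$. We write $\|P\|$ for the largest absolute coefficient of $P$, and set
\[
P^Q(u)=h_Q^{-s}P(z_Q+h_Qu).
\]

\begin{lemma}\label{lem:tree}
Let $\Tc$ be the tree of a set $Y\subseteq[0,2^k)^D$, with $1\le k\preceq L\log N$ and $\#\Tc\preceq N^2L^2\log N$. Let $(P_Q)_{Q\in\Tc}$ be polynomials of degree at most $r$ with
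\begin{equation}\label{eq:compat}
\|(P_Q-P_{Q^+})^Q\|\preceq1\qquad\text{for all }Q\in\Tc.
\end{equation}
Then there is $\psi\in\Ft$ with $|\psi(y)-P_Q(y)|\preceq1$ for every leaf $Q$ and every regular $y\in Q$.
\end{lemma}

\begin{proof}
\emph{Rounding.} If $Q$ is not the root, then $z_Q=z_{Q^+}+h_Qb$ for some $b\in\{0,1\}^D$. Put $(Z_bp)(u)=2^sp((u+b)/2)$. Then $P^Q=Z_bP^{Q^+}$ for every $P$, and $\|Z_bp\|\le2^sq\|p\|$. Going down from the root, define
\[
p_Q=Z_bp_{Q^+}+a_Q,
\]
where $a_Q$ has integer coefficients and is chosen so that $\|p_Q-P_Q^Q\|\le1$. At the root this reads $p_Q=a_Q$. We have
\begin{equation}\label{eq:increments}
a_Q=(p_Q-P_Q^Q)+(P_Q-P_{Q^+})^Q+Z_b\bigl(P_{Q^+}^{Q^+}-p_{Q^+}\bigr),
\qquad\text{so}\qquad\|a_Q\|\preceq1 .
\end{equation}

\emph{Keys.} Give the root the key $0$, and put $\kappa_Q=2^D\kappa_{Q^+}+\sum_{i=1}^D2^ib_i$. These keys are even. The base-$2^D$ digits of $\kappa_Q/2$ record the path from the root to $Q$. For a leaf $Q$ and $y\in Q$,
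\begin{equation}\label{eq:key}
\kappa_Q=\sum_{i=1}^D\sum_{j=0}^{k-1}2^{Dj+i}\bit_j(y_i),\qquad (z_Q)_i=\sum_{j=0}^{k-1}2^j\bit_j(y_i).
\end{equation}

\emph{The walk.} Consider the maps that send $(\kappa,p)$ to
\[
(2^D\kappa,\ 2^sp(\cdot/2)),\qquad(\kappa+2^i,\ p(\cdot+e_i)),\qquad(\kappa,\ p+u^\alpha),\qquad(\kappa+1,\ p),
\]
for $1\le i\le D$ and $|\alpha|\le r$, together with their inverses. These are $2(D+q+2)\preceq1$ maps of the form required in Proposition~\ref{prop:walk}.

To pass from $(\kappa_{Q^+},p_{Q^+})$ to $(\kappa_Q,p_Q)$, apply the first map, then the second map for each $i$ with $b_i=1$, and then add $a_Q$ one signed monomial at a time. This takes at most $1+D+q\|a_Q\|\preceq1$ steps, and all keys on the way are even. The inverse maps lead back through the same states.

Traverse $\Tc$ depth first, visiting children in increasing order of their keys. At each leaf, apply the fourth map and then its inverse. The resulting walk has length $\preceq\#\Tc$. Its states with odd keys are exactly the pairs $(\kappa_Q+1,p_Q)$ for the leaves $Q$. Each occurs once, in increasing order of the key. Every state of the walk can be reached from the root state in $\preceq k$ steps, and each step increases $\log(1+|\kappa|+\|p\|)$ by $\preceq1$. So all states are moderate. Proposition~\ref{prop:walk} yields a member of $\Ft$ that maps $\kappa_Q+1$ to $p_Q$ for every leaf $Q$.

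\emph{Evaluation.} Let $y$ be a regular point of a leaf $Q$. By \eqref{eq:key} and Lemma~\ref{lem:saw}(ii), a member of $\Ft$ computes $\kappa_Q+1$ and $u=y-z_Q\in[0,1)^D$ from $y$. We thus obtain the coefficients $p_{Q,\alpha}$. Let $V\ge1$ be a moderate bound for all of them. By Lemma~\ref{lem:saw}(iii), we can compute each product $(p_{Q,\alpha}/V)u^\alpha$ within $1/(qV)$. Summing and multiplying by $V$ gives $p_Q(u)$ within $1$. Finally, $P_Q(y)=P_Q^Q(u)$ differs from $p_Q(u)$ by at most $q$.
\end{proof}

We turn to the theorem. For part (i) we may assume $\eps\ge N^{-L}$, since increasing $\eps$ preserves \eqref{eq:budget}. For part (ii) we leave $\eps$ unchanged.

Put $\rho=\eps^{1/s}$ and $j_0=\lceil\log D\rceil$. Let $k$ be the largest integer with $2^{-k-j_0}\ge\rho$. If $k<1$, then $\rho>1/(4D)$ and the zero network suffices. Assume therefore that $k\ge1$, and put $h=2^{1-k}$. Then $h\le8D\rho$, so $h^s\preceq\eps$.

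\medskip\noindent\textbf{Step 1: Shifted grids.} For $\xi\in[0,1)^D$ and $\nu=0,\dots,2D$, let $\xi_\nu\in[0,1)^D$ be the vector $\xi+\nu\delta h(1,\dots,1)$ reduced modulo $1$. Define
\[
y_\nu(x)=(x+\xi_\nu)/h\in[0,2^k)^D,\qquad x\in[0,1]^D.
\]
Since $1/h$ is an integer, $y_\nu(x)_i\equiv y_0(x)_i+\nu\delta$ modulo $1$. Each coordinate is therefore irregular for exactly one $\nu$. Hence
\begin{equation}\label{eq:majority}
\text{for every $x$, at least $D+1$ of the $2D+1$ points $y_\nu(x)$ are regular.}
\end{equation}

Let $\Tc_\nu$ be the tree of $y_\nu(\Mc)$. Draw $\xi$ uniformly at random, so that each $\xi_\nu$ is uniform as well. For $1\le j\le k$, cover $\Mc$ by $\Nc(2^{-j-j_0},\Mc)$ cubes of side $2^{1-j-j_0}$. After translation by $\xi_\nu$, each of them meets on average $(1+2^{-j_0})^D\le3$ cells of the grid of mesh $2^{1-j}$. Under division by $h$, these cells become the dyadic cubes of side $2^{k-j}$. Summing over $j$ and $\nu$ and adding the roots, we find a value of $\xi$ with
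\begin{equation}\label{eq:treesize}
\sum_\nu\#\Tc_\nu\le3(2D+1)\,\Sig(\rho).
\end{equation}
Fix this $\xi$. By \eqref{eq:budget}, $\#\Tc_\nu\preceq N^2L^2\log N$ for all $\nu$.

\medskip\noindent\textbf{Step 2: Taylor polynomials.} Fix $\nu$ and put $Y=y_\nu(\Mc)$. On the cube $y_\nu([0,1]^D)$, define $F(y)=h^{-s}f(hy-\xi_\nu)$. The derivatives of $F$ of order $r$ are $(s-r)$-H\"older with constant $1$, and $|\partial^\alpha F|\le2^{k(s-|\alpha|)}$ for $|\alpha|\le r$.

For $Q\in\Tc_\nu$, choose $y_Q\in Q\cap Y$, and let $P_Q$ be the Taylor polynomial of $F$ of degree $r$ at $y_Q$. Taylor's theorem gives
\begin{equation}\label{eq:taylor}
|\partial^\alpha(F-P_Q)(y)|\le D^rh_Q^{s-|\alpha|},\qquad y\in Q\cap Y,\quad|\alpha|\le r.
\end{equation}
Applying this to $Q^+$ at the point $y_Q$, we get $|\partial^\alpha(P_Q-P_{Q^+})(y_Q)|\le D^r(2h_Q)^{s-|\alpha|}$. At the root, the same inequality follows from the bound on $\partial^\alpha F$. Thus all derivatives of $(P_Q-P_{Q^+})^Q$ are bounded by $2^sD^r$ at one point of $[0,1]^D$. Expanding around that point shows that its coefficients are bounded by $q2^sD^r$. This proves \eqref{eq:compat}.

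\medskip\noindent\textbf{Step 3: Proof of (i).} Here $k\le\log(1/\eps)/s\preceq L\log N$, so Lemma~\ref{lem:tree} applies. Together with \eqref{eq:taylor}, it gives $\psi_\nu\in\Ft$ with
\begin{equation}\label{eq:goal}
|\psi_\nu(y)-F(y)|\preceq1\qquad\text{for all regular }y\in Y.
\end{equation}
Since $1/h$ is moderate, $\phi_\nu=h^s\psi_\nu\circ y_\nu$ belongs to $\Ft$. It satisfies $|\phi_\nu(x)-f(x)|\preceq\eps$ whenever $x\in\Mc$ and $y_\nu(x)$ is regular. By \eqref{eq:majority}, the median of $\phi_0(x),\dots,\phi_{2D}(x)$ obeys the same bound for every $x\in\Mc$. The median is obtained by sorting, with $O(D^2)$ comparisons $(a,b)\mapsto(a-\sigma(a-b),\ b+\sigma(a-b))$. The resulting network is therefore in $\Ft$.

\medskip\noindent\textbf{Step 4: Proof of (ii).} By the argument of Step 3, it suffices to achieve \eqref{eq:goal} with width $\preceq N$, depth $\preceq L$ and arbitrary parameters. Put $w=\lceil L\log N\rceil$. If $k\le w$, Lemma~\ref{lem:tree} applies directly. If $k>w$, we shorten the tree by closing the gaps in $Y$.

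Let $Q_1,\dots,Q_J$ be the cubes of side $2^w$ in $\Tc_\nu$. Each has a descendant of every smaller side, so $Jw\le\#\Tc_\nu$. Hence $J\preceq N^2L$ and $\log J\preceq L\log N$. The projections of the $Q_a$ onto the $i$th axis are at most $J$ dyadic intervals of length $2^w$. For $t$ in one of them, let $\iota_i(t)\in\{0,\dots,J-1\}$ be the rank of that interval, and put
\[
\Psi_i(t)=2^w\iota_i(t)+(t\bmod2^w).
\]
On regular points, $\iota_i$ and $\Psi_i$ agree with continuous piecewise affine functions that have at most $2J$ breakpoints. Lemma~\ref{lem:pl} realizes them within the allowed size.

The map $\Psi(y)=(\Psi_i(y_i))_{i=1}^D$ preserves regularity. It translates the $Q_a$ onto distinct dyadic cubes in $[0,2^{k'})^D$, where $k'=w+\lceil\log J\rceil\preceq L\log N$. The tree of $\Psi(Y)$ has at most $\#\Tc_\nu+J\lceil\log J\rceil\preceq N^2L^2\log N$ nodes. Attach the zero polynomial to its cubes of side greater than $2^w$. To the translate of a cube $Q\subseteq Q_a$, attach the translate of $P_Q-P_{Q_a}$. Condition \eqref{eq:compat} is inherited from Step 2. Composing the network of Lemma~\ref{lem:tree} with $\Psi$, we approximate $F-P_{Q_a}$ with error $\preceq1$ at the regular points of $Y\cap Q_a$, simultaneously for all $a$.

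It remains to add $P_{Q_a}$. As $s\le2$, we have $r\le1$, so $P_{Q_a}(y)=\sum_i\ell_{a,i}(y_i)$ with affine functions $\ell_{a,i}$. The integer $\iota(y)=\sum_iJ^{i-1}\iota_i(y_i)$ is constant on each $Q_a$ and determines $a$. For fixed $i$, the map $y\mapsto2^{k+1}\iota(y)+y_i$ therefore sends the $Q_a$ into pairwise disjoint compact intervals. Thus there is a continuous piecewise affine function $\gamma_i$ with at most $2J$ breakpoints such that
\[
\gamma_i\bigl(2^{k+1}\iota(y)+y_i\bigr)=\ell_{a,i}(y_i),\qquad y\in Q_a .
\]
Realize the $\gamma_i$ by Lemma~\ref{lem:pl} and sum over $i$. This gives $P_{Q_a}(y)$ exactly at regular points, and \eqref{eq:goal} follows. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

\noindent\textbf{Step 1: A separated family.} For $k\ge0$, choose sets $X_0\subseteq\dots\subseteq X_k\subseteq\Mc$ such that $X_j$ is maximal among subsets of $\Mc$ with pairwise distances greater than $2^{-j}$. Then $\#X_j\ge\Nc(2^{-j},\Mc)$. For $x\in X_k$, let $j(x)$ be the least $j$ with $x\in X_j$.

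Fix a smooth function $\chi$ supported in $[-1/2,1/2]^D$ with $\chi(0)=1$, and put $\chi_x=\chi(2^{j(x)}(\cdot-x))$. Bumps with the same value of $j(x)$ have disjoint supports, and $\chi_x$ vanishes on $X_{j(x)}\setminus\{x\}$. Let $\Omega$ be the set of integer vectors $(\omega_x)_{x\in X_k}$ with $0\le\omega_x\le2^{(k-j(x))s/2}$. Define
\[
f_\omega=c_02^{-ks}\sum_{x\in X_k}\omega_x\chi_x,\qquad\omega\in\Omega .
\]
The terms with $j(x)=j$ together have H\"older norm $\lesssim c_02^{-ks}2^{(k-j)s/2}2^{js}=c_02^{-(k-j)s/2}$. These bounds are summable over $j\le k$. Hence $f_\omega\in\Hc_s$ for a suitable $c_0=c_0(s,D)\in(0,1]$.

If $\omega\ne\omega'$, choose $x$ with $\omega_x\ne\omega'_x$ and $j(x)$ minimal. Every other bump occurring in $f_\omega-f_{\omega'}$ vanishes at $x$. So $|f_\omega(x)-f_{\omega'}(x)|\ge c_02^{-ks}$. Moreover,
\begin{equation}\label{eq:count}
\log\#\Omega\ge\sum_{x\in X_k}\max\Bigl\{1,\frac{(k-j(x))s}2\Bigr\}\gtrsim\sum_{x\in X_k}(k-j(x)+1)=\sum_{j=0}^k\#X_j\ge\Sig(2^{-k}).
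\end{equation}
For $\eps\le c_0/6$, take the largest $k$ with $c_02^{-ks}\ge6\eps$. Then the $f_\omega$ are $6\eps$-separated on $X_k$, and $\log\#\Omega\gtrsim\Sig(\eps^{1/s})$ by \eqref{eq:doubling}.

\medskip\noindent\textbf{Step 2: Proof of (i).} Step 1 gives the lower bound. For the upper bound, note that \eqref{eq:increments}, \eqref{eq:treesize} and \eqref{eq:taylor} do not involve $N$ or $L$, and that the tree $\Tc_0$ does not depend on $f$. The $q\,\#\Tc_0$ bounded integers forming $(a_Q)_{Q\in\Tc_0}$ determine all $p_Q$, and hence determine $f$ on $\Mc$ up to an error $\lesssim\eps$. Rescaling $\eps$ by a constant and using \eqref{eq:doubling} gives the claim.

\medskip\noindent\textbf{Step 3: Proof of (ii).} Choose $\phi_\omega\in\Fc(N,L,B)$ with $\|f_\omega-\phi_\omega\|_\Mc\le2\eps$. These networks are $2\eps$-separated on $X_k$. For $B<\infty$, Lemma~\ref{lem:cover} with $\eta=\eps/2$ gives the bound with $\log(NB)$.

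For the other two bounds we count sign patterns as in \cite{BHLM19}. Put $J=\#X_k$ and $\Gamma=\eps\Z\cap[-2,2]$, so that $\log(J\,\#\Gamma)\lesssim\log(1/\eps)$. The vectors $(\mathbf 1\{\phi_\omega(x)>t\})_{x\in X_k,t\in\Gamma}$ are pairwise distinct. Pad all networks to one architecture with $U\lesssim N^2L$ parameters. Once the activation pattern of the earlier layers at $x$ is fixed, each preactivation at $x$, and likewise the output, is a polynomial of degree at most $L+1$ in the parameters.

Apply Lemma~\ref{lem:warren} at once to the polynomials arising from all points of $X_k$ and all $2^{NL}$ activation patterns. This gives
\[
\#\Omega\le\bigl(11J2^{NL}(NL+\#\Gamma)(L+1)\bigr)^U,
\]
so $\log\#\Omega\lesssim N^3L^2+N^2L\log(1/\eps)$. Applying the lemma one layer at a time gives instead
\[
\#\Omega\le\bigl(11JN(L+1)\bigr)^{UL}\,\bigl(11J\,\#\Gamma\,(L+1)\bigr)^U .
\]
Since $\log t\le t$, we have $UL\log J\le J/2+UL\log(2UL)$. Also $J\le\log\#\Omega$ by \eqref{eq:count}. Taking logarithms and absorbing $J/2$ into the left-hand side, we obtain $\log\#\Omega\lesssim N^2L^2\log(NL)+N^2L\log(1/\eps)$. \qed

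\subsection{Proof of Corollary~\ref{cor:twosided}}

In this proof, constants may also depend on $\Mc$ and $b$. By assumption, $\Sig(\eps^{1/s})\gtrsim\eps^{-\gamma}$ for some $\gamma>0$.

For the first implication, put $m=\lceil5/\gamma\rceil$, $N'=\lfloor N/\lambda\rfloor$, $L'=\lfloor L/(m\lambda)\rfloor$ and $\eps'=\eps/(2\lambda)$. If $C$ is large, then $N'\ge2$, $L'\ge1$, and \eqref{eq:doubling} gives
\[
(N'L')^2\log N'\ge\max\bigl\{\Sig((\eps')^{1/s}),\ (\eps')^{-\gamma}\bigr\}.
\]
In particular, $(N')^{-mL'}\le\eps'$. Theorem~\ref{thm:main}(i), applied to $(N',mL',\eps')$, gives $\Err(N,L,1)\le\eps$.

For the second implication, Proposition~\ref{prop:lower}(ii) and the condition $\min\{B,L,2^N\}\le N^b$ give
\[
\eps^{-\gamma}\lesssim\Sig(\eps^{1/s})\lesssim N^2L^2\log N+N^2L\log(1/\eps).
\]
Thus $\eps^{-\gamma}\lesssim N^{5L}\log(1/\eps)$, which forces $\log(1/\eps)\lesssim L\log N$. The last term in the display is therefore $\lesssim N^2L^2\log N$. \qed

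\subsection{Proof of Proposition~\ref{prop:walk}}

Add the zero map to the list, so that $m\ge2$. Put $n=\lceil\log N/(2\log m)\rceil$ and $R=m^n$. Then $n\le\log N$ and $n\le R\le m\sqrt N$, so $nR\preceq N$. Extend the walk with the zero map until $nL$ divides $T$. Cut the steps into consecutive blocks of length $nL$. There are $\preceq N^2L$ blocks.

\medskip\noindent\textbf{Step 1: Encoding a block.} Number the sequences of $n$ maps by $a\in\{0,\dots,R-1\}$. A block consists of $L$ such sequences, which we denote by $a_L,a_{L-1},\dots,a_1$ in the order of execution. Put $I_{j,a}=[aR^{j-1},(a+1)R^{j-1}]$. The function $\tau_{2R^{j-1}}$ maps each $I_{j,a}$ isometrically onto $[0,R^{j-1}]$. Starting from $w_0=1/2$, we can therefore define $w_1,\dots,w_L$ by
\[
w_j\in I_{j,a_j},\qquad\tau_{2R^{j-1}}(w_j)=w_{j-1}.
\]
Each $w_j$ belongs to $\Z+1/2$. Hence
\begin{equation}\label{eq:select}
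\dist(w_j,I_{j,a_j})=0,\qquad\dist(w_j,I_{j,a})\ge1/2\quad\text{for }a\ne a_j .
\end{equation}
We call $w_L$ the code of the block. It lies in $[0,R^L]$, so it is moderate.

\medskip\noindent\textbf{Step 2: Finding the block.} Let the input be an odd key $\kappa=\kappa_t$. The odd keys increase, so the block containing step $t$ is a step function of $\kappa$. Its thresholds are the first odd keys of those blocks that contain one. Applying Lemma~\ref{lem:table} $q+2$ times in parallel, we obtain a member of $\Ft$ that returns the code of this block and the state immediately before the block.

\medskip\noindent\textbf{Step 3: Scaling.} Let $V\ge1$ be a moderate bound for all $\|p_t\|_\infty$. We work with the scaled states $z_t=(V\kappa_t,p_t)$. The maps act separately on $\kappa$ and $p$, so this scaling changes their constant terms but not their linear parts.

Let $A_{a,i}$ be the composition of the first $i$ scaled maps in the sequence $a$. Because $i\le n\le\log N$, the entries of its linear part are at most $N^{\mu'}$ for some $\mu'\preceq1$. Its constant term is moderate. Choose a moderate $\Lambda\ge1$ with $\|A_{a,i}z_t\|_\infty\le\Lambda/2$ for all $a,i,t$. After Step 2, one affine map with moderate coefficients produces $(V\kappa,\Lambda w_L,z,o)$, where $z$ is the scaled state before the block and $o=0\in\R^q$.

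\medskip\noindent\textbf{Step 4: Replaying the block.} For $j=L,\dots,1$, transform $(V\kappa,\Lambda w_j,z,o)$ as follows. First compute
\[
z^{(i)}=(\kappa^{(i)},p^{(i)})=\sum_{a=0}^{R-1}G\bigl(A_{a,i}z,\ \dist(\Lambda w_j,\Lambda I_{j,a})\bigr),\qquad i=1,\dots,n.
\]
Then update
\[
o\leftarrow o+\sum_{i=1}^nG\bigl(p^{(i)},\ |\kappa^{(i)}-V\kappa|\bigr),\qquad z\leftarrow z^{(n)},\qquad\Lambda w_{j-1}=\tau_{2\Lambda R^{j-1}}(\Lambda w_j).
\]
By \eqref{eq:select} and the choice of $\Lambda$, only the term $a=a_j$ survives in the first sum. So $z^{(1)},\dots,z^{(n)}$ are the next $n$ scaled states of the walk. The quantity $|\kappa^{(i)}-V\kappa|$ is zero at step $t$ and at least $V$ at every other step, because the odd key $\kappa_t$ occurs only once. After the last round, $o=p_t$.

\medskip\noindent\textbf{Step 5: Size.} We have $\dist(t,[a,b])=\sigma(a-t)+\sigma(t-b)$ and $|t|=\sigma(t)+\sigma(-t)$. On $[0,\Lambda R^j]$, the function $\tau_{2\Lambda R^{j-1}}$ has $R$ pieces, with slopes $\pm1$. One round therefore needs a bounded number of layers, of width $O(nR(q+1))\preceq N$.

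Within a round, the large numbers $V$, $\Lambda$ and $R^j$ enter only the biases. All matrix entries are at most $N^{\mu''}$ for some $\mu''\preceq1$. Over the $L$ rounds, the product of these bounds is moderate. By Lemma~\ref{lem:unit}, the replay belongs to $\Ft$. Composing it with the networks of Steps 2 and 3 finishes the proof. \qed

\section{Auxiliary results}

The following are variants of standard constructions; compare \cite{Y17,BHLM19,SYZ22,OB24}. We prove them because we need them for numbers as large as $N^{O(L)}$.

\subsection{Parameter normalization}

\begin{lemma}\label{lem:unit}
Let $\phi$ have $\preceq1$ outputs, width $\preceq N$, depth $L'\preceq L$ and moderate biases. Let $b_l\ge1$ bound the entries of $W_l$ in magnitude. If $b_0b_1\cdots b_{L'}$ is moderate, then $\phi\in\Ft$.
\end{lemma}

\begin{proof}
Enlarge $b_0$ so that it also bounds all biases. The product $\pi=b_0\cdots b_{L'}$ remains moderate. Replace $W_l$ by $W_l/b_l$ and $v_l$ by $v_l/(b_0\cdots b_l)$. The new parameters lie in $[-1,1]$. By positive homogeneity of $\sigma$, the new network computes $\phi/\pi$.

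For each output $t$, append a layer with $N$ copies of $\sigma(t)$ and $N$ copies of $\sigma(-t)$. In each further layer, let every unit sum the $N$ units of its group in the preceding layer. After $n=1+\lceil\log\pi/\log N\rceil\preceq L$ appended layers, the units hold $N^{n-1}\sigma(\pm t)$. The output weights $\pm\pi/N^n\in[-1,1]$ then give $\pi t$.
\end{proof}

\subsection{Digits and products}

\begin{lemma}\label{lem:saw}
Let $1\le K\preceq L\log N$ be an integer, and let $c_0,\dots,c_{K-1}$ be moderate. There are members of $\Ft$ that compute
\begin{enumerate}[(i)]
\item $\sum_{j<K}c_j\tau_{2^{j+1}}(t)$ for all $t\in[0,2^K]$;
\item $\sum_{j<K}c_j\bit_j(t)$ for all regular $t\in[0,2^K)$;
\item the product of at most $r+1$ numbers in $[-1,1]$, with error at most $2r\,4^{-K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By a final rescaling, we may assume $|c_j|\le1$. Put $n=\lceil\log N\rceil$. We have $\tau_{2^i}\circ\tau_{2^j}=\tau_{2^i}$ for $i\le j$. Given $t'=\tau_{2^j}(t)\in[0,2^{j-1}]$, form the $2^n\le2N$ units $\sigma(t'-a2^{j-n-1})$, $0\le a<2^n$. Each value $\tau_{2^i}(t)$ with $j-n\le i<j$ is a linear combination of these units with coefficients in $[-2,2]$. One layer thus supplies $n$ terms of the sum, as well as the input $\tau_{2^{j-n}}(t)$ of the next layer. Start from $t=\tau_{2^{K+1}}(t)$ and carry the partial sum. This takes $\lceil K/n\rceil\preceq L$ layers, with matrix entries at most $2n$ and moderate biases. Lemma~\ref{lem:unit} applies.

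(ii) The points $t$ and $t+\delta$ lie in the same interval $[\lfloor t\rfloor,\lfloor t\rfloor+1)$, on which $\tau_{2^{j+1}}$ has slope $1-2\bit_j(t)$. Hence
\[
\bit_j(t)=\frac12-\frac{\tau_{2^{j+1}}(t+\delta)-\tau_{2^{j+1}}(t)}{2\delta},
\]
and two copies of (i) suffice.

(iii) We use the expansion $t^2=t-\sum_{j\ge1}4^{-j}\tau_2(2^jt)$ on $[0,1]$ from \cite{Y17}. Truncating after $K$ terms causes an error of at most $4^{-K}$. The truncated sum is covered by (i), since $\tau_2(2^jt)=2^{j-K}\tau_{2^{K-j+1}}(2^Kt)$. Now use $ab=|(a+b)/2|^2-|(a-b)/2|^2$ and clip the result to $[-1,1]$. Repeating this at most $r$ times gives the claim.
\end{proof}

\subsection{Table lookup}

\begin{lemma}\label{lem:table}
Let $J\preceq N^2L$. Let $t_1\le\dots\le t_{J+1}$ be moderate integers, and let $v_1,\dots,v_J$ be moderate real numbers. There is $\phi\in\Ft$ with $\phi(\kappa)=v_i$ for all $i$ and all integers $\kappa\in[t_i,t_{i+1})$.
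\end{lemma}

\begin{proof}
On the integers, $\theta(t)=\sigma(t+1)-\sigma(t)$ is the indicator of $t\ge0$. Let $V=\max_i|v_i|$, and suppose first that $J=N^2$. One layer gives
\[
e_a=\theta(\kappa-t_{aN+1})-\theta(\kappa-t_{(a+1)N+1}),\qquad0\le a<N.
\]
It therefore also gives $t'_b=\sum_ae_at_{aN+b}$ for $1\le b\le N+1$, and $v'_b=\sum_ae_av_{aN+b}$ for $1\le b\le N$. A second layer gives $e'_b=\theta(\kappa-t'_b)-\theta(\kappa-t'_{b+1})$. A third gives $\sum_bG(v'_b,V(1-e'_b))$. This equals $v_i$ for integers $\kappa\in[t_i,t_{i+1})$, and vanishes for integers outside $[t_1,t_{J+1})$. The network has width $O(N)$ and moderate parameters.

In general, pad with empty intervals. The desired function is then a sum of $\lceil J/N^2\rceil\preceq L$ networks of this kind. Let $B\ge1$ be a common moderate bound for their parameters. By homogeneity, $B^{-4}$ times each of them has a realization with three hidden layers and parameters in $[-1,1]$. Evaluate these one after another, carrying $\kappa$ and the partial sum, and multiply by $B^4$ once at the end. Lemma~\ref{lem:unit} completes the proof.
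\end{proof}

\section{Useful results from other papers}

\begin{lemma}[{\cite[Theorem 2.1]{OB24}}]\label{lem:cover}
For $1\le B<\infty$ and $0<\eta<1/2$, scalar networks on $[0,1]^D$ satisfy
\[
\log\Nc(\eta,\Fc(N,L,B),\|\cdot\|_\infty)\lesssim N^2L^2\log(NB)+N^2L\log(1/\eta).
\]
\end{lemma}

\begin{lemma}[{Warren's bound; a weaker form of \cite[Lemma 15]{BHLM19}}]\label{lem:warren}
If $P_1,\dots,P_M$ are real polynomials in $U$ variables of degree at most $\Delta\ge1$, then $(\mathbf 1\{P_i>0\})_{i\le M}$ takes at most $(11M\Delta)^U$ values on $\R^U$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 4.2]{Ya25}; see also \cite{DDFHP22}}]\label{lem:pl}
A continuous piecewise affine function on a compact interval with at most $6N^2L$ breakpoints agrees there with a member of $\Fc(6N+2,2L,\infty)$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 4]{SH20}, simplified}]\label{lem:oracle}
In the regression model of Section 5, let $f_0$ and all members of a class $\mathcal G$ be bounded in magnitude by $1$. For $0<\eta\le1$, a least squares estimator $\hat f$ over $\mathcal G$ satisfies, with an absolute constant $C$,
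\[
\mathbb E\|\hat f-f_0\|_{L^2(P)}^2\le C\Bigl(\inf_{g\in\mathcal G}\|g-f_0\|_{L^2(P)}^2+\frac{1+\log\Nc(\eta,\mathcal G,\|\cdot\|_\infty)}n+\eta\Bigr).
\]
\end{lemma}

\end{document}
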